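\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Finite, tame, and wild KHAs]{Finite, tame, and wild K-theoretic Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\maketitle

\begin{abstract}
The spherical K-theoretic Hall algebra of a symmetric quiver with a torus action is half of a quantum loop group. We classify these algebras by the growth of their framed modules. The growth is polynomial, of order $\exp(n^{2/3})$, or exponential. It is polynomial exactly for the quivers of finite dimensional contragredient Lie superalgebras. It is of order $\exp(n^{2/3})$ exactly for the quivers of symmetrizable affine Lie superalgebras and of the threefolds $xy=z^mw^n$. Thus growth alone singles out the quantum affine and quantum toroidal superalgebras.
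\end{abstract}

\section{Introduction}

\subsection{Hall algebras and quantum loop groups}
Let $Q=(I,E)$ be a symmetric quiver and let $T$ be a torus which rescales its arrows. Each arrow $\varepsilon$ has a weight $t_\varepsilon$ in the character lattice $\Lambda$ of $T$. For an invariant potential $W$ satisfying a K\"unneth condition, P\u{a}durariu \cite{P} extends the K-theoretic Hall algebra $\mathrm{KHA}_T(Q,W)$ to a bialgebra, and he forms its Drinfeld double in the preprojective case. His examples lead to $U_q(L\mathfrak{sl}_2)$ and to quantum toroidal $\mathfrak{gl}_1$. We find all pairs $(Q,T)$ which give a quantum group of comparable size.

Let $\mathbb F=\mathrm{Frac}\,K_0(BT)$ and write $q^t\in\mathbb F$ for the character $t\in\Lambda$. The algebra $\mathrm{KHA}_T(Q,0)_{\mathbb F}$ is the shuffle algebra of symmetric Laurent polynomials with kernel
\[\zeta^K_{ij}(x,y)=\frac{\prod_{\varepsilon:i\to j}(1-q^{-t_\varepsilon}y/x)}{(1-y/x)^{\delta_{ij}}}.\]
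Let $\alpha_i$, $i\in I$, be the standard basis of $\Z^I$, and let $e_i(g)$ be the Laurent polynomial $g$ placed in dimension $\alpha_i$. These elements generate the \emph{spherical} subalgebra $S^K$, which is half of the quantum loop group of $Q$ in the sense of Negu\c{t} \cite{N1}.

We assume that $Q$ is \emph{reduced}: no oriented cycle of length one or two has weight zero. Cycles of length two and weight zero can be deleted without affecting anything below, see Subsection \ref{shuffle}.

\subsection{Roots}
Let $N_{ij}$ be the number of arrows from $i$ to $j$. For $d\in\Z^I$, put $|d|=\sum d_i$ and define the parity $\bar d=\sum (N_{ii}+1)d_i \bmod 2$. For $w\in\N^I$, the \emph{framed module} is
\[M^K_w=S^K\Big/\sum_{i\in I}S^K*e_i\big((x-1)^{w_i}\,\mathbb F[x^{\pm1}]\big).\]

\begin{thm}\label{thm1}
There are unique integers $m_d\geq 0$, for $d\in\N^I\setminus 0$, such that for all $w$
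\[\sum_d\dim M^K_{w,d}\,\mathbf x^d=\prod_{d\ \mathrm{even}}(1-\mathbf x^d)^{-(w\cdot d)m_d}\prod_{d\ \mathrm{odd}}(1+\mathbf x^d)^{(w\cdot d)m_d}.\]
\end{thm}

We call $d$ a \emph{root} of $Q$ if $m_d\neq0$. The \emph{growth function} of $Q$ is
\[\gamma(n)=\sum_{|d|\leq n}\dim M^K_{(1,\dots,1),d}.\]

\subsection{Two families of quivers}\label{families}
Fix an embedding of groups $\Lambda\subset\R$, so that weights are real numbers. A \emph{gauge transformation} adds $c_j-c_i$ to the weight of every arrow $i\to j$, for some $c\in\R^I$. It only rescales the variables of the shuffle algebra.

Let $B$ be a real symmetric Cartan matrix of a finite dimensional or of a (possibly twisted) affine Lie superalgebra $\g(B)$, see Subsection \ref{lie}. Lie algebras are included. Define the quiver $Q(B)$ as follows.
\begin{itemize}
\item If $i\neq j$ and $B_{ij}\neq0$, there is one arrow $i\to j$, of weight $B_{ij}/2$.
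\item An even vertex $i$ has one loop, of weight $B_{ii}/2$.
\item An odd vertex $i$ has no loops if $B_{ii}=0$. Otherwise it has two loops, of weights $B_{ii}$ and $-B_{ii}/2$.
\end{itemize}

Next, choose $r\geq1$, signs $s_i=\pm1$ for $i\in\Z/r$, and real numbers $z\neq0$ and $h$. Draw an arrow $i\to i+1$ of weight $s_iz/2+h$ and an arrow $i+1\to i$ of weight $s_iz/2-h$. If $s_{i-1}=s_i$, draw a loop at $i$ of weight $-s_iz$. Delete the $2$-cycles of weight zero. If the result is connected and reduced, we call it a \emph{cyclic quiver}. These are the quivers of the toric threefolds $xy=z^mw^n$ with $m+n=r$, and of quantum toroidal $\mathfrak{gl}_{m|n}$. For $r=1$ we get the \emph{three-loop quiver}, with three weights of sum zero. For $r=2$ and $s_0\neq s_1$ we get the \emph{conifold quiver}.

\subsection{The trichotomy}
Write $f\asymp g$ if $f(n)/g(n)$ lies between two positive constants for large $n$.

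\begin{thm}\label{thm2}
Let $Q$ be a connected reduced symmetric quiver with torus weights.

(a) If $Q$ is gauge equivalent to $Q(B)$ with $B$ of finite type, then $m_d=\dim\g(B)_d$ for all $d$, and $\gamma$ is bounded by a polynomial.

(b) If $Q$ is gauge equivalent to $Q(B)$ with $B$ of affine type, or to a cyclic quiver, then $\log\gamma(n)\asymp n^{2/3}$.

(c) In all other cases, $\log\gamma(n)\asymp n$.
\end{thm}

We call the three cases \emph{finite}, \emph{tame}, and \emph{wild}. In particular, $Q$ has finitely many roots only in case (a). The numbers of arrows and loops are arbitrary, and so are the linear relations among the weights. The same theorem holds for the cohomological (Yangian) version of $S^K$. Since $\Lambda$ has no torsion, roots of unity are not covered.

Case (c) also applies in the presence of a potential. Forgetting the differential of a matrix factorization maps the spherical subalgebra of $\mathrm{KHA}_T(Q,W)_{\mathbb F}$ onto $S^K$. Outside the lists in (a) and (b), its framed module for $w=(1,\dots,1)$ therefore grows at least exponentially, for every $W$.

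Theorem \ref{thm2} is a loop analogue of Rosso's characterization of $U_q^+(\g)$ by polynomial growth \cite{R}. Our use of reflections follows Heckenberger's approach to Nichols algebras \cite{He}. For many quivers in (a) and (b), the algebra $S^K$ has been identified with half of a quantum affine or toroidal superalgebra given by generators and relations. See Tsymbaliuk \cite{Ts}, Feigin--Hu \cite{FH}, Negu\c{t}--Tsymbaliuk \cite{NT1, NT2}, and Negu\c{t} \cite{N3} for the relation to potentials. Those papers start from the Lie superalgebra, whereas we show that there are no other small examples. Modules for arbitrary quivers were studied by Li \cite{Li}. Feigin--Jimbo--Mukhin \cite{FJM} raise a related but different classification problem, for deformed Cartan matrices with a finite $qq$-character.

For the full cohomological Hall algebra without weights, the analogue of Theorem \ref{thm1} follows from work of Efimov \cite{E} and Franzen \cite{Fr}. Our proof adapts the vertex algebra method of Dotsenko--Mozgovoy \cite{DM}. For quantum loop algebras of finite type, it is a form of the Mukhin--Young character formula, see \cite{N2}. Odd reflections were identified with Seiberg duality for the Yangians of cyclic quivers by Bao \cite{Ba}. The infinite quiver $\Gamma$ below generalizes that of Hernandez--Leclerc \cite{HL}, and Proposition \ref{add} is a version of the rule underlying the algorithms of Frenkel--Mukhin \cite{FM} and Li--Yamazaki \cite{LY}.

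\subsection{Plan of the paper}
In Section \ref{s2} we fix notation and reduce to cohomological shuffle algebras. In Section \ref{s3} we prove Theorem \ref{thm1}. In Section \ref{s4} we show that the numbers $m_d$ are invariant under odd and even reflections. In Section \ref{s5} we show that a quiver which is not wild is governed by a Cartan matrix, with two exceptions. In Section \ref{s6} we bound the imaginary root multiplicities, prove Theorem \ref{thm2}, and give examples.

\section{Preliminaries}\label{s2}

\subsection{Quivers}\label{quivers}
For a symmetric quiver with real weights, put
\[C_{ij}=\sum_{\varepsilon:i\to j}q^{t_\varepsilon}-\sum_{\varepsilon:j\to i}q^{-t_\varepsilon}=C_{ij}^+-C_{ij}^-\in\Z[q^{\R}],\qquad B_{ij}=\sum_{\varepsilon:i\to j}t_\varepsilon+\sum_{\varepsilon:j\to i}t_\varepsilon.\]
The quiver is reduced if and only if nothing cancels in any $C_{ij}$. We view $B$ as a symmetric form on $\Z^I$.

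Let $\Gamma$ be the quiver with vertex set $I\times\R$ and an arrow $(i,c)\to(j,c+t_\varepsilon)$ for each $\varepsilon:i\to j$ and $c\in\R$. If $Q$ is reduced, $\Gamma$ has no loops and no $2$-cycles. Let $b(y,y')$ be the number of arrows $y\to y'$ in $\Gamma$ minus the number of arrows $y'\to y$. Then $b((i,c),(j,c'))$ is the coefficient of $q^{c'-c}$ in $C_{ij}$.

Let $Q$ be reduced and let $k$ be a vertex without loops. The \emph{mutation} $Q'=\mu_kQ$ is obtained in three steps. Add an arrow $i\to j$ for each path $i\to k\to j$, with the weight of the path. Reverse the arrows at $k$ and negate their weights. Delete the $2$-cycles of weight zero. Thus $C'_{ik}=-C_{ik}$ and
\begin{equation}\label{mutC}
C'_{ij}=C_{ij}+C^+_{ik}C^+_{kj}-C^-_{ik}C^-_{kj}\qquad(i,j\neq k).
\end{equation}
Mutation is an involution, commutes with gauge transformations, and preserves connectedness. We identify the lattices of $Q'$ and $Q$ by
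\begin{equation}\label{mutL}
\alpha'_k=-\alpha_k,\qquad \alpha'_j=\alpha_j+N_{jk}\alpha_k\quad(j\neq k).
\end{equation}
This identification preserves the parity and the form $B$.

\subsection{Lie superalgebras}\label{lie}
Let $B$ be a real symmetric matrix whose indices are declared even or odd. It is a \emph{generalized Cartan matrix} if the following two conditions hold. First, $B_{ii}=0$ only for odd $i$. Second, if $B_{ii}\neq0$ and $j\ne i$, then $2B_{ij}/B_{ii}$ is a non-positive integer, which is even if $i$ is odd.

If $B_{kk}=0$, the \emph{odd reflection} at $k$ replaces $\alpha_k$ by $-\alpha_k$, and $\alpha_j$ by $\alpha_j+\alpha_k$ whenever $B_{jk}\neq0$. If $B_{kk}\ne0$, the \emph{even reflection} at $k$ is the orthogonal reflection in $\alpha_k$. The matrix $B$ is \emph{regular} if it stays a generalized Cartan matrix under all sequences of odd reflections. Each reflection then gives a new base of the contragredient Lie superalgebra $\g(B)$, and it changes the set of positive roots only on the line of $\alpha_k$.

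An indecomposable regular matrix is of \emph{finite type} if $\g(B)$ is finite dimensional. It is of \emph{affine type} if $\g(B)$ is infinite dimensional and of finite growth. We use the following results.

\begin{enumerate}
\item[(L1)] An indecomposable regular $B$ is of finite or affine type if it has a zero on the diagonal (Hoyt \cite[Theorem 2.27]{H}, see also \cite[Theorem 1.2]{HS}). The same holds if it has no zero on the diagonal and is semidefinite (Kac \cite{K3}).
\item[(L2)] The matrices of finite and affine type are classified in \cite{K2, K3, vdL}; see also the tables in \cite{FSS}. In affine type, there is a primitive $\delta\in\N^I$ in the kernel of $B$ such that the roots lie in finitely many cosets of $\Z\delta$, and infinitely many roots lie outside $\Z\delta$. In both types, odd reflections turn the Dynkin diagram into a tree, except for $\mathfrak{sl}(m|n)^{(1)}$ with $m+n\geq3$. The matrices of these exceptions are those of the cyclic quivers with $r\geq3$.
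\end{enumerate}

\subsection{Shuffle algebras}\label{shuffle}
In this subsection the quiver need not be reduced or symmetric. Let $R_d$ be the ring of complex polynomials in $d_i$ variables of each colour $i\in I$, symmetric in the variables of each colour. We write $x_a$ for the variables and $i_a$ for their colours. The product $F*G$ on $\bigoplus R_d$ is the sum over all shuffles of $F(x)G(y)\prod\zeta_{i_ai_b}(x_a,y_b)$, where
\[\zeta_{ij}(x,y)=\pm\frac{\prod_{\varepsilon:i\to j}(y-x-t_\varepsilon)}{(x-y)^{\delta_{ij}}}.\]
The signs do not affect the subspaces defined below. For symmetric $Q$, choose them so that $\zeta_{ij}(x,y)/\zeta_{ji}(y,x)\to(-1)^{\bar\alpha_i\bar\alpha_j}$ as $x\to\infty$.

Let $S$ be the subalgebra generated by the elements $e_i(g)=g\in R_{\alpha_i}$, and let $S^i=\bigoplus_r S_{r\alpha_i}$. Then $S_d$ is spanned by the elements
\begin{equation}\label{word}
e_{i_1}(g_1)*\dots*e_{i_n}(g_n)=\Sym\Big(\prod_a g_a(x_a)\prod_{a<b}\zeta_{i_ai_b}(x_a,x_b)\Big),
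\end{equation}
so it is a translation invariant ideal of $R_d$. Its elements satisfy the \emph{wheel conditions}: they vanish when some of the variables are specialized to the distinct vertices of an oriented cycle of $\Gamma$ of length at least two.

Let $\varphi=(\varphi_i)$ be monic polynomials with real roots and degrees $w_i$. Multiplication by $\prod_a\varphi_{i_a}(x_a)$ is an algebra endomorphism $\theta_\varphi$ of $S$. Put
\[J_\varphi=\sum_iS*e_i(\varphi_i\C[x])=S*\theta_\varphi(S_+),\qquad M_\varphi=S/J_\varphi.\]
Adding a $2$-cycle of weight zero multiplies $S_d$ and $J_{\varphi,d}$ by the same nonzero polynomial, so it does not change $\dim M_{\varphi,d}$.

For $F\in R_d$, single out a variable $u$ of colour $i$ and put
\[D_i(u)F=\frac{F(x,u)}{\prod_a\zeta_{i_ai}(x_a,u)}=\sum_k D_{i,k}F\,u^{-k-1},\qquad \tau_i(u)=\prod_a\frac{\zeta_{ii_a}(u,x_a)}{\zeta_{i_ai}(x_a,u)}.\]
Both are expanded at $u=\infty$, and $\Res_u$ denotes the coefficient of $u^{-1}$. Splitting the shuffles according to the position of $u$ gives
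\begin{equation}\label{leibniz}
D_i(u)(F*G)=F*D_i(u)G+D_i(u)F*\tau_i(u)G.
\end{equation}
In particular,
\begin{equation}\label{comm}
D_i(u)(e_j(g)*G)=e_j(g)*D_i(u)G+\delta_{ij}\,g(u)\tau_i(u)G.
\end{equation}
Hence the $D_{i,k}$ preserve $S$. Moreover, $\Res_u\psi(u)D_i(u)$ preserves $J_\varphi$ whenever $\varphi_i\psi$ is a polynomial.

Suppose $Q$ is symmetric. Then $\tau_i(u)=(-1)^{\bar\alpha_i\bar d}(1+B(\alpha_i,d)u^{-1}+\cdots)$ on $R_d$. Let $e_i$ be left multiplication by $e_i(1)$. For $\lambda_i\in\C$, let $f_i$ act on $S_d$ as $(-1)^{\bar\alpha_i(\bar d+1)}\Res_u(1+\lambda_i/u)D_i(u)$. By \eqref{comm}, the supercommutators on $S_d$ are
\begin{equation}\label{chev}
[f_i,e_j]=\delta_{ij}\big(\lambda_i+B(\alpha_i,d)\big).
\end{equation}
Put $(\E_i,\F_i)=(e_i,f_i)$ for even $i$ and $(\E_i,\F_i)=(e_i^2,f_i^2)$ for odd $i$. If $B_{ii}\neq0$, these two operators generate an action of $\mathfrak{sl}_2$.

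\subsection{Localization}
Let $Q$ be reduced and symmetric. Let $\omega(i,c)$ be the multiplicity of $c$ as a root of $\varphi_i$. Let $M^\Gamma$ be the framed module of the quiver $\Gamma$, with all weights zero and with the polynomial $x^{\omega(y)}$ at the vertex $y$. It is graded by finitely supported dimension vectors $v$ on $\Gamma$, and also by polynomial degree.

\begin{prop}\label{local}
The space $M_{\varphi,d}$ is finite dimensional, and $M_{\varphi,d}\cong\bigoplus_vM^\Gamma_v$, where $v$ runs over the lifts of $d$. Only the components of $\Gamma$ meeting the support of $\omega$ contribute. If $\varphi_i=x^{w_i}$, then $\dim M^K_{w,d}=\dim M_{\varphi,d}$.
\end{prop}

\begin{proof}
The map $M_{\varphi,d}\otimes\C[x]\to M_{\varphi,d+\alpha_i}$, $F\otimes g\mapsto e_i(g)*F$, is linear over $R_{d+\alpha_i}\subset R_d[x]$. It kills the multiples of the monic polynomial
\[\varphi_i(x)\prod_a\prod_{\varepsilon:i_a\to i}(x-x_a-t_\varepsilon).\]
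Indeed, for such a multiple, the shuffle product with $x$ on the left equals a shuffle product with $x$ on the right and with a factor $\varphi_i(x)$. By induction, $M_{\varphi,d}$ is finite dimensional. Its support consists of multisets $v$ of vertices of $\Gamma$ which can be reached from the support of $\omega$.

Complete \eqref{word} at $v$. The completion of $S_d$ is the sum, over the orderings $(y_1,\dots,y_n)$ of $v$, of the spaces of symmetrizations of $g\prod_{a<b}\zeta(x_a,x_b)$. Here $g$ is any power series in local coordinates at the points $y_a$, and only variables at the same vertex of $\Gamma$ are permuted. For $J_{\varphi,d}$, we require $g$ to be divisible by the $\omega(y_n)$-th power of the last coordinate.

In these coordinates, $\zeta$ is a unit times the kernel of $\Gamma$, and the units are absorbed in $g$. So the summand of $M_{\varphi,d}$ at $v$ is the completion of the graded module $M^\Gamma_v$. It is finite dimensional, hence equal to $M_v^\Gamma$. The same proof applies to $M^K_w$, with the local coordinates $\log(x/q^c)$.
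\end{proof}

From now on we work with $S$ and $M_\varphi$.

\section{The root system}\label{s3}

\subsection{The associated graded algebra}
For $F\in R_d$, put $\nu(F)=\deg F-\sum_{a<b}\deg\zeta_{i_ai_b}$. This defines an algebra filtration on $S$. The algebra of leading forms $A=\gr S$ is a subalgebra of the shuffle algebra with all weights zero, so it is supercommutative. Each $A_d$ is an ideal of $R_d$, stable under $\partial=\sum_a\partial/\partial x_a$. By \eqref{leibniz}, $D_{i,k}$ induces a right superderivation of $A$ which raises $\nu$ by $k+1$.

Let $V$ be the graded dual of $A$, graded by $d$ and $\nu$. Let $\Omega\in V$ be the projection to $A_0$, and let $a_i(u)=\sum a_{i(k)}u^{-k-1}$ be the transpose of $D_i(u)$. Up to the Koszul sign, the two composites of $D_i(u)$ and $D_j(u')$ are two expansions of one rational function. So the fields $a_i(u)$ are mutually local. Also, $a_i(u)\Omega$ is a power series and $[\partial^*,a_i(u)]=\partial_ua_i(u)$. The modes of these fields generate $V$ from $\Omega$, since a nonzero element of $A_+$ has a nonzero derivative.

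By the existence theorem \cite[Theorem 4.5]{K4}, $V$ is a vertex superalgebra. Let $L\subset V$ be the Lie conformal subalgebra generated by the vectors $a_i=a_{i(-1)}\Omega$. It is spanned over $\C[\partial^*]$ by the monomials
\begin{equation}\label{monomial}
c=a_{i_1(k_1)}\cdots a_{i_{n-1}(k_{n-1})}a_{i_n},\qquad k_s\geq0,\qquad \nu(c)=1-n-\textstyle\sum k_s.
\end{equation}

Put $P=A_+/A_+^2$ and $\sigma=\sum x_a$. The operator $\partial$ and the multiplications by power sums are derivations of $A$. Hence $P_d$ is an $R_d$-module with an action of $\partial$.

\begin{prop}\label{free}
The algebra $A$ is free supercommutative, and $L$ is the graded dual of $P$. We have $P_d=P_d^\partial\otimes\C[\sigma]$, where $P_d^\partial=\ker\partial$ is finite dimensional and lies in degrees $\nu\leq1-|d|$.
\end{prop}

\begin{proof}
Let $\mathfrak l$ be the Lie superalgebra generated by the $a_{i(k)}$. It is spanned by the modes of the fields of $L$, so $\mathfrak l\,\Omega=L$. Its elements are transposes of derivations, so $L$ vanishes on $A_+^2$. By the PBW theorem, the Hilbert series of $V=U(\mathfrak l)\Omega$ is at most that of $\Sym L$.

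Choose a homogeneous basis $X_s\Omega$ of $L$, with $X_s\in\mathfrak l$, and homogeneous elements $F_s\in A$ dual to it. The functional $X_{s_1}\cdots X_{s_r}\Omega$ kills the monomials in the $F_s$ of length greater than $r$. Among those of length $r$, it detects only $F_{s_1}\cdots F_{s_r}$. So these monomials are independent. Comparing Hilbert series, they form a basis of $A$. This proves the first sentence.

On $P_d$, the operator $\partial$ is locally nilpotent and $[\partial,\sigma]=|d|$. This gives the decomposition, and the remaining claims follow from \eqref{monomial}.
\end{proof}

Define $m_d=\dim P_d^\partial$. It is the rank of the free $\C[\partial^*]$-module $L_d$. For $|d|\geq2$, this module is generated by the elements $a_{i(k)}c$, where $k\geq0$ and $c$ runs over generators of $L_{d-\alpha_i}$. Therefore:
\begin{equation}\label{descent}
\text{if $m_d\neq0$ and $|d|\geq2$, then $m_{d-\alpha_i}\neq0$ for some $i$.}
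\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{pf1}
The endomorphism $\theta=\gr\theta_\varphi$ of $A$ is multiplication by $\prod x_a^{w_{i_a}}$. We have $R_d=R_d^\partial\otimes\C[\sigma]$, and homogeneous elements of $R_d^\partial$ of positive degree act nilpotently on $P^\partial_d$. So $\theta$ acts on $P_d$ as $(\sigma/|d|)^{w\cdot d}$ plus a commuting nilpotent operator. It is therefore injective, with a cokernel of dimension $(w\cdot d)m_d$.

Lift $P/\theta P$ to a graded subspace $U\subset A$. By Proposition \ref{free}, $A=\Sym U\otimes\theta(A)$. Hence $S$ is a free right $\theta_\varphi(S)$-module, with a basis lifting a basis of $\Sym U$, and
\[\gr M_\varphi=A/(\theta A_+)\cong\Sym U.\]
This is the product formula for $M_\varphi$, for every $\varphi$ of degree $w$. Proposition \ref{local} transfers it to $M^K_w$. Uniqueness follows by induction on $|d|$.\qed

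We record three consequences.
\begin{enumerate}
\item[(G1)] We always have $\log\gamma(n)=O(n)$. Indeed, $m_d$ is at most the dimension of a space of symmetric polynomials of degree $O(|d|^2)$, which is $\exp O(|d|)$.
\item[(G2)] If there are infinitely many roots, then \eqref{descent} gives a root with $|d|=n$ for every $n$. Comparison with $\prod(1+t^n)^n$ shows that $\log\gamma(n)\geq cn^{2/3}$ for some $c>0$. If $\sum_{|d|=n}m_d$ is bounded, comparison with a power of $\prod(1-t^n)^{-n}$ shows that $\log\gamma(n)=O(n^{2/3})$.
\item[(G3)] For every $\varphi$, we have $\sum_{|d|\leq n}\dim M_{\varphi,d}\leq\gamma(n)^{\max w_i}$.
\end{enumerate}

\subsection{Semicontinuity}
The next result says that $M_\varphi$ is simple as a module over the operators $e_i(g)$ and $D_{i,k}$.

\begin{prop}\label{simple}
Let $\varphi_i=x^{w_i}$ and $d\neq0$. An element of $M_{\varphi,d}$ killed by all $D_{i,k}$ with $k\geq-w_i$ is zero. Consequently, $\dim M_{\varphi,d}$ cannot increase under specialization of the weights.
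\end{prop}

\begin{proof}
Let $\mathfrak l_w\subset\mathfrak l$ be generated by the $a_{i(k)}$ with $k\geq-w_i$. It acts by derivations on $\gr M_\varphi=\Sym U$. It suffices to show that $\mathfrak l_w\Omega$ is the full dual of $P/\theta P$. In that case all partial derivatives of $\Sym U$ occur as lowest order terms of these derivations, so only the constants are invariant.

For $c$ as in \eqref{monomial}, put $u_n=u$ and consider
\[\tilde c(u)=\Res_{u_1,\dots,u_{n-1}}\prod_{s<n}(u_s-u)^{k_s}\prod_{s\le n}u_s^{-w_{i_s}}\,\big[a_{i_1}(u_1),[\dots,a_{i_n}(u_n)]\big].\]
Its coefficients at negative powers of $u$ lie in $\mathfrak l_w$. Apply the iterated commutator to $\Omega$ and evaluate on $F\in A_d$. The result is $F(u_1,\dots,u_n)$ times a distribution which is supported on the diagonal and does not depend on $F$. For $w=0$, the series $\tilde c(u)$ is the field of $c$, and $\tilde c(u)\Omega$ takes the value $c(e^{u\partial}F)$. So in general the value is $c(e^{u\partial}(F/\theta))$.

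Suppose $F\in P_d$ is killed by $\mathfrak l_w\Omega$. Let $G=\theta^{-1}F\in P_d^\partial\otimes\C[\sigma^{\pm1}]$. By the above, $c(e^{u\partial}G)$ is a polynomial in $u$ for every $c\in L_d$. If $c$ kills $\sigma P_d$, this expression is $c(G)$ evaluated at $\sigma=|d|u$. Hence $G\in P_d$ and $F\in\theta P_d$, as required.

It follows that $\dim M_{\varphi,d}$ is the rank of the matrix obtained by applying words of length $|d|$ in the $D_{i,k}$, $k\geq-w_i$, to the elements \eqref{word}. Its entries are polynomials in the weights.
\end{proof}

\section{Reflections}\label{s4}

From now on $Q$ is reduced and symmetric. Put $m_d=0$ for $d\notin\N^I$.

\subsection{Odd reflections}

\begin{prop}\label{odd}
Let $k$ be a vertex without loops. Under the identification \eqref{mutL}, the quivers $Q$ and $\mu_kQ$ have the same multiplicities $m_d$ for all $d\notin\Z\alpha_k$.
\end{prop}

\begin{proof}
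We work with $Q'=\mu_kQ$ before the deletion of $2$-cycles. All signs below depend only on dimension vectors.

Fix $d^\circ=(d_j)_{j\neq k}$. Write $y_a$ for the corresponding variables and $R^\circ$ for their ring of symmetric polynomials. The polynomials
\[p(x)=\prod_a\prod_{\varepsilon:i_a\to k}(x-y_a-t_\varepsilon),\qquad p'(x)=\prod_a\prod_{\varepsilon:k\to i_a}(x-y_a+t_\varepsilon)\]
are monic of degree $n=\sum N_{jk}d_j$. Their resultant is nonzero because $Q$ is reduced. Multiplication by the Vandermonde determinant identifies $R_{d^\circ+r\alpha_k}$ with $\bigwedge^r_{R^\circ}R^\circ[x]$. Let $H\subset R^\circ[x]$ consist of the polynomials of degree less than $n$.

Use the indices $1$ and $2$ for the data of two factors. Their shuffle product is
\begin{equation}\label{wedge}
F_1*F_2=\pm\sum_{\text{shuffles of }y}\zeta(y^1,y^2)\,\iota(F_1\wedge F_2),\qquad \iota(g_1,g_2)=p_2'g_1+p_1g_2,
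\end{equation}
where $\zeta(y^1,y^2)$ is the product of the kernels between the two groups of $y$-variables. Since $\iota$ maps $H_1\oplus H_2$ to $H$, the spaces $\bigwedge H$ form a subalgebra.

\emph{Step 1.} For $j\ne k$, let $\K_j$ be the space $\bigwedge H$ for $d^\circ=\alpha_j$. Let $\K$ be the algebra generated by all $\K_j$. For $d^\circ=\alpha_j$, the polynomials $p$ and $p'$ generate the unit ideal of $\C[y,x]$. So
\[S^k*R_{\alpha_j}*S^k=\textstyle\bigwedge(p')\wedge\bigwedge(p)\]
is all of $\bigoplus_r R_{\alpha_j+r\alpha_k}$. By division with remainder, this space also equals $\K_j*S^k$. Hence $\K\subset S$, $S^k*\K_j\subset\K_j*S^k$, and $S=\K*S^k$. The space $\K*S^k_+$ lies in the ideal of the exterior algebra generated by $pR^\circ[x]$, which meets $\bigwedge H$ in zero. So $S=\K\oplus\K*S^k_+$.

Take $\varphi_k=1$ and $\varphi_j=x$ for $j\neq k$. Then $\theta_\varphi$ fixes $S^k$ and preserves $\K$. It follows that $J_\varphi=\K*\theta_\varphi(\K_+)\oplus\K*S^k_+$, so
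\begin{equation}\label{MK}
M_\varphi=\K/\K*\theta_\varphi(\K_+).
\end{equation}

\emph{Step 2.} For $Q'$, the polynomials $p$ and $p'$ are exchanged. So \eqref{wedge} holds with $\iota$ replaced by $\iota'(g_1,g_2)=p_2g_1+p_1'g_2$. The new arrows multiply $\zeta(y^1,y^2)$ by the resultant of $p_1$ and $p_2'$, up to sign. This resultant is $\pm\det(\iota:H_1\oplus H_2\to H)$ in the monomial bases.

Consider the Bezoutian
\[\Bez=\frac{p(x)p'(x')-p'(x)p(x')}{x-x'}\in H\otimes H.\]
Its determinant is the resultant of $p$ and $p'$, up to sign. Substituting $p=p_1p_2$ and $p'=p_1'p_2'$ gives
\[\Bez=p_2'(x)p_2(x')\Bez_1+p_1(x)p_1'(x')\Bez_2=(\iota\otimes\iota')(\Bez_1\oplus\Bez_2).\]
Define $\star:\bigwedge^rH\cong\bigwedge^{n-r}H^*\to\bigwedge^{n-r}H$, using first the monomial volume form and then $\Bez$. The last identity implies
\[\star\,\iota(F_1\wedge F_2)=\pm\det(\iota)\,\iota'(\star F_1\wedge\star F_2).\]
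So $\star$ takes the product of $Q$ to the product of $Q'$, up to sign.

The map $\star$ is injective and $R^\circ$-linear. It maps $\K_j$ onto $\K'_j$, since in this case the resultant of $p$ and $p'$ is a nonzero constant. Hence $\star$ is a bijection $\K\to\K'$ which commutes with $\theta_\varphi$. By \eqref{MK}, the two modules $M_\varphi$ have the same character under \eqref{mutL}. The claim follows from the product formula, since $w\cdot d>0$ for $d\in\N^I\setminus\N\alpha_k$.
\end{proof}

\subsection{Even reflections}\label{evensec}
Call a vertex $i$ \emph{integrable} if it has either one loop $z_i$ or two loops $z_i$ and $-z_i/2$, and
\[C_{ij}\in(1-q^{z_i})\,\N[q^\R]\qquad\text{for all }j\neq i.\]
Put $\kappa_i=2$ in the case of one loop and $\kappa_i=1$ in the case of two loops. Then
\begin{equation}\label{nij}
B_{ii}=\kappa_iz_i,\qquad B_{ij}=-n_{ij}z_i,
\end{equation}
where $n_{ij}\geq N_{ij}$ is the value of $C_{ij}/(1-q^{z_i})$ at $q=1$.

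If a vertex $i$ has at most one loop, then $\nu\geq0$ on $S^i$. By Proposition \ref{free}, $m_{\alpha_i}=1$ and $m_{r\alpha_i}=0$ for $r\geq2$. Suppose $i$ has the two loops $z$ and $-z/2$. Then $e_i(1)*e_i(1)$ is a nonzero constant, with $\nu=-1$, so $m_{2\alpha_i}=1$. The wheel condition at $(x,x+z,x+z/2)$ excludes elements of degree at most one from $S_{3\alpha_i}$. So $m_{3\alpha_i}=0$, and $m_{r\alpha_i}=0$ for $r\geq 3$ by \eqref{descent}. These are the root multiplicities of $\mathfrak{gl}(1|1)$, $\mathfrak{sl}_2$, and $\mathfrak{osp}(1|2)$.

\begin{prop}\label{even}
If $i$ is integrable, the even reflection at $i$ preserves $m_d$ for $d\notin\Z\alpha_i$.
\end{prop}

\begin{proof}
Take $\varphi_i=1$, $\varphi_j=x$ for $j\neq i$, and $\lambda_i=0$. Then $\E=\E_i$ and $\F_i$ give an action of $\mathfrak{sl}_2$ on $M_\varphi$, and $\F_i$ is locally nilpotent. If $\E$ is locally nilpotent too, then the character of $M_\varphi$ is invariant under the reflection, and the product formula gives the claim. View $\E$ as an element of $S$. It acts on $M_\varphi$ as $\ad\E$, so it suffices to show that $\ad\E$ is nilpotent on each generator of $S$.

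Since $A$ is supercommutative, a supercommutator satisfies $\nu([F,G])\leq\nu(F)+\nu(G)-1$. With one loop, $\ad\E$ lowers $\nu$, and $\nu\ge0$ on $S^i$. With two loops, $\ad\E$ lowers $\nu+d_i/2$, which is non-negative on $S^i$ by the description of its generators above. So $\ad\E$ is locally nilpotent on $S^i$.

Let $j\neq i$, with variable $y$, and let $z=z_i$. By integrability, $\psi(x)=\pm\zeta_{ij}(x,y)/\zeta_{ji}(y,x)$ is a product of factors $(x-\xi-z)/(x-\xi)$ with $\xi\in y+\R$. In the shuffle algebra of rational functions of colour $i$, put
\[X_\psi(t)=\exp(t\,\theta_\psi\E)*\exp(-t\E).\]
Then $\exp(t\ad\E)\,e_j(g)=g(y)\prod_a\zeta_{ji}(y,x_a)\,X_\psi(t)$. We must show that $X_\psi$ is a polynomial in $t$. Since $X_{\psi\psi'}=\theta_{\psi'}(X_\psi)*X_{\psi'}$, we may assume that $\psi$ has one factor. That is, $N_{ij}=1$ and $\Gamma$ contains the cycle $(j,y)\to(i,\xi)\to(i,\xi+z)\to(j,y)$.

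With one loop, $(\ad e_i)^2e_j(1)$ has $\nu\leq-2$, so it is a constant. It vanishes by the wheel condition.

With two loops, $G=(\ad e_i)^3e_j(1)$ has degree at most $3$. Normalize $z=2$ and fix $y$ so that $\xi=-1$. In terms of elementary symmetric polynomials,
\[G=c_0+c_1\sigma_1+c_2\sigma_2+c_3\sigma_3+c_4\sigma_1^2+c_5\sigma_1\sigma_2+c_6\sigma_1^3.\]
The wheel condition at $(-1,1,x)$ gives $c_4=c_6=0$, $c_0=c_2$, and $c_1=c_3+c_5$. The wheel condition at $(x-1,x,x+1)$ then gives $c_2=0$, $c_3=-9c_5$, and $3c_1=c_3+3c_5$. So $G=0$. Since $\ad\E=(\ad e_i)^2$, the proof is complete.
\end{proof}

\section{Wild quivers}\label{s5}

Call $Q$ \emph{wild} if $\log\gamma(n)\geq cn$ for some $c>0$ and all large $n$. A quiver with a wild full subquiver is wild. Negating all weights, or reversing all arrows of $\Gamma$, does not change the numbers $m_d$. Mutation also preserves wildness: Proposition \ref{odd} and the product formula give $\gamma(n)\leq2\gamma'(Kn)^K$ for some constant $K$.

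\subsection{Rails}
For a dimension vector $v$ on $\Gamma$, put $\omega_v(y)=\omega(y)+\sum_{y'}v(y')b(y',y)$.

\begin{prop}\label{add}
If $M^\Gamma_v\neq0$, $v(y)=0$, and $0<r\leq\omega_v(y)$, then $M^\Gamma_{v+ry}\neq0$.
\end{prop}

\begin{proof}
Let $G\neq0$ have top degree in $M^\Gamma_v$. It is killed by all symmetric polynomials without constant term, so $u^{-\omega(y)}\tau_y(u)G=\pm u^{-\omega_v(y)}G$. For $1\leq s\leq r$, let $e^{s}$ be left multiplication by $e_y(x^{s-1})$, and let $f^{s}=\Res_uu^{\omega_v(y)-\omega(y)-s}D_y(u)$. These operators act on $M^\Gamma$, and $f^sG=0$ because $v(y)=0$.

Since $y$ has no loops, $\tau_y(u)$ anticommutes with each $e^s$. By \eqref{comm}, $f^se^{s'}-e^{s'}f^s$ acts as $\pm\delta_{ss'}$ on every vector $e^{s_1}\cdots e^{s_l}G$. Hence $f^1\cdots f^re^r\cdots e^1G=\pm G$.
\end{proof}

In this situation we say that we may \emph{add} $y$ with multiplicity $r$. The multiplicity is one unless stated otherwise.

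A \emph{rail} is a sequence $(y_s)_{s\in\Z}$ of distinct vertices of $\Gamma$ such that $\sum_{l<s}b(y_l,y_s)>0$ for all $s$, and such that some shift of the index acts as translation by a nonzero real number. It is \emph{simple} if the only arrows between its terms are single arrows $y_s\to y_{s+1}$.

Given a rail, choose $\omega$ large on the first few of $y_0,y_1,\dots$. We may then add $y_0,y_1,\dots$ in turn. Suppose this process admits a modification which changes $v$, involves boundedly many steps, and leaves the later steps legal. By periodicity, it can be made or omitted independently at $n$ widely separated places among the first $O(n)$ steps. This gives $2^n$ nonzero spaces $M^\Gamma_v$ with $|v|=O(n)$. By Proposition \ref{local} and (G3), $Q$ is wild.

For example, suppose all arrows between the terms of a rail go from $y_s$ to $y_{s+1}$, and one of them is multiple. Its target may be added with multiplicity one or two, so $Q$ is wild. We call this \emph{doubling}.

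\begin{prop}\label{rail}
Suppose $Q$ is not wild. Let $y$ be a vertex outside a rail $(y_s)$, and put $\pi_y(s)=\sum_{l\leq s}b(y_l,y)$.

(a) We have $\pi_y(\infty)=0$.

(b) The last nonzero term of the sequence $b(y_l,y)$, if there is one, is positive.

(c) If the rail is simple, then $\pi_y(s)\leq0$ for all $s$.
\end{prop}

\begin{proof}
(a) If $\pi_y(\infty)>0$, we may add $y$ after all its neighbours on the rail, so $Q$ is wild. Hence $\pi_y(\infty)\leq0$ for all $y$ outside the rail. The sum of $\pi_y(\infty)$ over all vertices of $\Gamma$ modulo the translation is zero, because $Q$ is symmetric. The vertices of the rail contribute zero to this sum, because $b$ is skew-symmetric. So every remaining term vanishes.

(b) Suppose the last nonzero term $b(y_l,y)$ is negative. By (a), $\pi_y(l-1)>0$, so we may add $y$ just before $y_l$. This does not lower $\omega_v$ at any later term of the rail, so $Q$ is wild.

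(c) Suppose $\pi_y(s_0)>0$. Add $y$ after $y_{s_0}$, and put $v_{s_0}=1$. For $s>s_0$, add $y_s$ with multiplicity $v_s=\max(0,v_{s-1}-b(y_s,y))$, omitting it if $v_s=0$. Continue until the last neighbour $y_{s_1}$ of $y$. By (a),
\[v_{s_1}\geq1-\sum_{s>s_0}b(y_s,y)=1+\pi_y(s_0)>0.\]
So the process can continue with multiplicity one, and $Q$ is wild.
\end{proof}

\subsection{Vertices with loops}

\begin{prop}\label{loops}
Suppose $Q$ is connected and not wild. Then either $Q$ is a three-loop quiver, or every vertex with loops is integrable.
\end{prop}

\begin{proof}
Let $z$ be the weight of a loop at $i$ with $|z|$ maximal. We may assume that $z>0$. By doubling, there is only one such loop, so $(i,sz)_{s\in\Z}$ is a simple rail. Parts (a) and (c) of Proposition \ref{rail} say that
\begin{equation}\label{div}
C_{ij}\in(1-q^z)\N[q^\R]\quad(j\neq i),\qquad C_{ii}-q^z+q^{-z}\in(1-q^z)\N[q^\R].
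\end{equation}
The exponents of $C_{ii}-q^z+q^{-z}$ lie in $(-z,z)$. So the other loops at $i$ have weights in $(-z,0)$, and their multiset is invariant under $t\mapsto-z-t$. Let $n$ be their number. If $n\leq1$, then $i$ is integrable. Suppose $n\geq2$, and let $t\leq-z/2$ be the smallest weight. Consider the sequence $y_s=(i,st)$.

We first show that $n=2$. If $t=-z/2$, the arrows between the terms of this sequence are $n$ arrows $y_s\to y_{s+1}$ and one arrow $y_{s+2}\to y_s$. The bound on the multiplicity of $y_s$ is $nv(y_{s-1})-v(y_{s-2})$. For $n\geq3$, the multiplicities $\dots,1,1,2,1,1,\dots$ are legal, so $Q$ is wild.

If $t<-z/2$, the sequence is a simple rail, by doubling. Let $t'\in(t,0)$ be the weight of another loop. Apply Proposition \ref{rail}(c) to $y=(i,t')$ and $s=0$. The coefficients of $q^{t'+lt}$ in $C_{ii}$, for $l\geq0$, must have non-positive sum. The only negative term of $C_{ii}$ with negative exponent is $-q^{-z}$. So $t'\in-z+\Z t$, and $t'$ occurs once. This determines $t'$, and $n=2$.

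Thus the loops at $i$ are $z$, $t$, and $t'=-z-t$. The sum $\sum_{l<s}b(y_l,y_s)$ equals $1$, because $t'\in\N t$ if and only if $-z\in\N t$. So $(y_s)$ is a rail. Suppose $C_{ij}\neq0$ for some $j\neq i$. Since $t<0$, Proposition \ref{rail}(b) shows that the term of $C_{ij}$ with the largest exponent is positive. This contradicts \eqref{div}. Hence $Q$ is a three-loop quiver.
\end{proof}

\subsection{Vertices without loops}
Up to gauge equivalence, a conifold quiver has two arrows $1\to2$ of weights $\pm\rho$ and two arrows $2\to1$ of weights $\pm\rho'$, where $\rho>\rho'\geq0$.

\begin{prop}\label{pairs}
Suppose $Q$ has two vertices and is not wild, and vertex $2$ has no loops. Then $N_{12}\leq1$ or $Q$ is a conifold quiver.
\end{prop}

\begin{proof}
Let $N=N_{12}\geq2$ and $Q'=\mu_2Q$. Suppose vertex $1$ has loops in $Q$. It is integrable by Proposition \ref{loops}. With $n=n_{12}\geq N$, formulas \eqref{mutL} and \eqref{nij} give $B'_{11}=(\kappa_1-2Nn)z_1\neq0$ and $B'_{12}=nz_1$. So vertex $1$ is also integrable in $Q'$, and
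\[N\leq n'_{12}=\frac{\kappa'_1n}{2Nn-\kappa_1}\leq\frac{2n}{4n-2}<1,\]
which is absurd. By symmetry, vertex $1$ has no loops in $Q$ or in $Q'$.

Let $t$ run over the weights of the arrows $1\to2$, and $t'$ over those of the arrows $2\to1$. The new loops of $Q'$ all cancel, so the multiset $\{t+t'\}$ is invariant under negation. After a gauge transformation, we have $\max t=-\min t=\rho$ and $\max t'=-\min t'=\rho'$. Since $Q$ is reduced, $\rho\ne\rho'$. Exchanging the vertices if necessary, we assume $\rho>\rho'$. Put $z=\rho+\rho'$ and
\begin{equation}\label{zigzag}
y_{2s}=(1,sz),\qquad y_{2s+1}=(2,sz+\rho).
\end{equation}

Suppose $\rho'=0$. The multiset $\{t\}$ is symmetric, so $\rho$ has multiplicity $l\leq N/2$. The sequence \eqref{zigzag} is a rail, and the bound on the multiplicity of $y_{2s}$ is $N-l$. If $N\geq3$, we may add $y_{2s}$ with multiplicity two. This does not lower any later bound, so $Q$ is wild. Hence $N=2$ and $Q$ is a conifold quiver.

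Suppose $\rho'>0$. Then $t\in\rho+\Z z$ forces $t=\rho$, since $t=-\rho'$ is excluded by reducedness. Similarly, $\rho+t'\in\Z z$ forces $t'=\rho'$. By doubling, \eqref{zigzag} is a simple rail. Proposition \ref{rail} gives
\[C_{12}-q^\rho+q^{-\rho'}\in(1-q^z)\N[q^\R].\]
The exponents lie in an interval of length $2\rho<2z$. So this element is a sum of terms $q^t-q^{t+z}$ without cancellation. For each of them, $t\geq-\rho$ and $t+z\leq\rho'$, so $t=-\rho$. Hence $C_{12}=q^\rho-q^{-\rho'}+l(q^{-\rho}-q^{\rho'})$ for some $l$. Comparing the multiplicities of $\pm z$ in $\{t+t'\}$ gives $l^2=1$.
\end{proof}

\begin{prop}\label{conifold}
If a connected quiver has a conifold quiver as a proper full subquiver, then it is wild.
\end{prop}

\begin{proof}
Suppose $Q$ is not wild, and let $3$ be a vertex adjacent to the conifold on $\{1,2\}$. Let $\mathcal R^+$ be the rail \eqref{zigzag}, and let $\mathcal R^-$ be the rail obtained by negating its real coordinates. Their reverses are rails of the opposite quiver. So Proposition \ref{rail}(b) gives two rules. The arrows between an outside vertex $y$ and its last neighbour on the rail point towards $y$. The arrows between $y$ and its first neighbour point away from $y$.

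Let $c$ be the largest exponent occurring in $C_{31}$ or $C_{32}$, say in $C_{3j}$. For each of the two rails, choose $y$ of colour $3$ so that this term joins $y$ to a vertex of the rail. This neighbour has the largest real coordinate. Suppose that $\rho'>0$, or that $c$ occurs in only one of $C_{31}$ and $C_{32}$. Then it is the last neighbour on $\mathcal R^+$ and the first on $\mathcal R^-$. So the coefficient of $q^c$ in $C_{3j}$ is both negative and positive.

Hence $\rho'=0$, and $C_{31}$ and $C_{32}$ have the same largest exponent. In the same way, they have the same smallest exponent.

Now mutate alternately at $1,2,1,\dots$. At each step, the conifold is reproduced with its two vertices exchanged. Let $X_s$ be the element $C_{3j}$ after $s$ steps, where $j$ is the vertex to be mutated next. By the above, all $X_s$ are nonzero and have the same extreme exponents. By Proposition \ref{pairs}, each $X_s^\pm$ is a sum of at most two monomials. By \eqref{mutC},
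\[X_{s+1}-2X_s+X_{s-1}=(q^\rho-2+q^{-\rho})X_s^+.\]
Apply the additive map $q^t\mapsto t^2$. The images of the $X_s$ form a bounded sequence whose second differences are at least $2\rho^2$. This is a contradiction.
\end{proof}

\subsection{Cartan matrices}

\begin{prop}\label{indef}
Suppose $Q$ is connected, all its vertices are integrable, and $B$ is not semidefinite. Then $Q$ is wild.
\end{prop}

\begin{proof}
By \eqref{nij}, all $z_i$ have the same sign. Take $\alpha_i$ for even $i$ and $2\alpha_i$ for odd $i$. These are the simple roots of a symmetrizable Kac--Moody algebra $\mathfrak a$ of indefinite type.

Let $\varphi_i=x$ for all $i$. The operators $f_i$ act on $M_\varphi$ for any $\lambda$. By \eqref{chev}, suitable multiples of $\E_i$ and $\F_i$ satisfy the Chevalley commutation relations of $\mathfrak a$. So an irreducible lowest weight $\mathfrak a$-module is a graded subquotient of $M_\varphi$. For generic $\lambda$, it is a Verma module \cite[\S9.10]{K1}.

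The algebra $\mathfrak a$ has a root $\beta$ of negative norm, all multiples of $\beta$ are roots, and $\bigoplus_{j\geq1}\mathfrak a_{j\beta}$ is a free Lie algebra \cite[Proposition 5.5, Theorem 5.6, Corollary 11.12]{K1}. This free Lie algebra has at least two generators, so the Verma module grows exponentially.
\end{proof}

Call $Q$ \emph{regular} if every quiver obtained from it by mutations has two properties: its vertices with loops are integrable, and $N_{ik}\leq1$ whenever $k$ has no loops. In this case $B$ is a regular matrix, its Dynkin diagram is the underlying graph of $Q$, and mutations induce odd reflections.

\begin{prop}\label{notwild}
Suppose $Q$ is connected and not wild. Then it is a three-loop quiver, a conifold quiver, or a regular quiver with $B$ of finite or affine type.
\end{prop}

\begin{proof}
Apply Propositions \ref{loops}, \ref{pairs}, and \ref{conifold} to all quivers obtained from $Q$ by mutations. Mutations of a conifold quiver are conifold quivers, so $Q$ is regular outside the first two cases. The type of $B$ follows from (L1) and Proposition \ref{indef}.
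\end{proof}

\section{Finite and tame quivers}\label{s6}

\subsection{Root multiplicities}
Put $\delta=0$ in finite type.

\begin{prop}\label{mult}
Let $Q$ be regular, with $B$ of finite or affine type. Then $m_d=\dim\g(B)_d\leq1$ for $d\in\N^I\setminus\Z\delta$. In affine type, $m_{n\delta}\leq2|I|$ for all $n\geq1$.
\end{prop}

\begin{proof}
Let $d\in\N^I\setminus\Z\delta$. Choose a generic linear form $\ell$ with $\ell(d)<0$, and with $\ell(\delta)>0$ in affine type. By (L2), $\ell$ is negative on only finitely many positive roots of $\g(B)$. Reflecting at a simple root on which $\ell$ is negative lowers their number. After finitely many reflections, $\ell$ is positive on all simple roots, so $d$ is no longer in the positive cone.

By Propositions \ref{odd} and \ref{even}, the number $m_d$ is unchanged along the way, unless $d$ is a multiple of the root being reflected. If that happens, the rank one computations of Subsection \ref{evensec} give $m_d=\dim\g(B)_d\le 1$. Otherwise both numbers are zero.

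Assume from now on that $B$ is of affine type. Call a homogeneous element of $L_d$ a \emph{current} if $\nu=1-|d|$, and \emph{low} if $\nu<1-|d|$.

\emph{Step 1: for a root $d\notin\Z\delta$, the generator of $L_d$ is a current.} Let $r=|d|$. Choose a Lie word $X$ in the $e_i$ which is nonzero in $\g(B)_d$. Some iterated bracket of $X$ with $r-1$ of the $f_i$ is a nonzero multiple of a generator $e_j$. Use the action \eqref{chev} on $S$ with $\lambda=0$. The element $X\cdot1\in S_d$ is translation invariant and has $\nu\leq1-r$. Some product of $r-1$ operators $D_{i,0}$ maps it to a nonzero multiple of $e_j(1)$. So a monomial \eqref{monomial} with all $k_s=0$ is nonzero on a $\partial$-invariant element of $A_d$. This monomial is not in $\partial^*L_d$. Since $m_d=1$, it generates $L_d$.

\emph{Step 2: low elements are central in $L$.} By Step 1, nonzero low elements occur only in dimensions in $\Z\delta$. If $c$ is such an element and $k\geq0$, then $a_{i(k)}c$ is low and its dimension is not in $\Z\delta$. So it is zero.

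\emph{Step 3.} Let $c_1,c_2,c_3$ be currents, and use the notation $[c_1{}_\lambda c_2]=\sum_{k\geq0}\lambda^kc_{1(k)}c_2/k!$. The terms with $k\geq1$ are low, hence central. So the Jacobi identity reads
\[[(c_{1(0)}c_2)_{\lambda+\mu}c_3]=[c_1{}_\lambda(c_{2(0)}c_3)]\pm[c_2{}_\mu(c_{1(0)}c_3)].\]
Applying $\partial_\lambda\partial_\mu$ shows that the left side has degree at most one in $\lambda+\mu$. By skew-symmetry, $c_{3(k)}(c_{1(0)}c_2)=0$ for $k\geq2$.

The module $L_{n\delta}$ is generated by the elements $a_{i(k)}c$, where $c$ is the generator of $L_{n\delta-\alpha_i}$ found in Step 1. If $|n\delta|\geq3$, then $c$ has the form $a_{j(0)}c'$ for a current $c'$. By Step 3, only $k=0,1$ contribute, so $m_{n\delta}\leq2|I|$. The remaining case is $n\delta=\alpha_i+\alpha_j$. Then $B_{ij}=-B_{ii}$, and $m_{n\delta}\leq N_{ij}\leq2$ by \eqref{monomial} and \eqref{nij}.
\end{proof}

\subsection{Mutations of the two families}

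\begin{prop}\label{closed}
Let $B$ be of finite or affine type, and let $B'$ be its odd reflection at $k$. Then $\mu_kQ(B)=Q(B')$. The quivers $Q(B)$ are regular. So are the cyclic quivers other than the three-loop and conifold quivers, and their matrices are of affine type.
\end{prop}

\begin{proof}
The vertices of $Q(B)$ with loops are integrable, because $B$ is a generalized Cartan matrix. So the regularity of $Q(B)$ follows from the first claim.

Let $i$ be a neighbour of $k$, and put $b_i=B_{ik}$. Then $B'_{ii}=B_{ii}+2b_i$, and the parity of $i$ changes. Exchanging $B$ and $B'$ if necessary, suppose that $i$ is even for $B$. Then $B_{ii}=-2b_i/n$ for an integer $n\geq1$. If $n>1$, the condition on $B'$ says that $n/(n-1)$ is an even integer. So $n\in\{1,2\}$. The mutation adds a loop of weight $b_i$ at $i$. For $n=1$, it cancels the loop $-b_i$. For $n=2$, we get the two loops $b_i$ and $-b_i/2$. In both cases, these are the loops of $Q(B')$.

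Let $j$ be another neighbour of $k$. Put $b_j=B_{jk}$, $c=B_{ij}$, $c'=B'_{ij}=c+b_i+b_j$, and $[t]=q^{t/2}-q^{-t/2}$. By \eqref{mutC}, we need $[c]+[b_i+b_j]=[c']$. This holds provided that
\begin{equation}\label{triangle}
c\,c'\,(b_i+b_j)=0.
\end{equation}
Suppose \eqref{triangle} fails. If $B_{ii}\neq0$, then $c/b_i>0$. If $B'_{ii}\neq0$, then $c'/b_i<0$. At least one of these two statements applies, and the same is true for $j$. Up to symmetry, there are three cases.

\emph{Case 1: $B_{ii}\neq0$ and $B'_{ii}\neq0$.} Then $b_j=c'-c-b_i$ has the sign opposite to $b_i$. So neither inequality can hold for $j$, a contradiction.

\emph{Case 2: $B'_{ii}=B'_{jj}=0$.} Then $b_i$, $b_j$, $c$, and $c'$ have the same sign. The odd reflection $B''$ of $B'$ at $i$ has $B''_{jj}=2c'$ and $B''_{jk}=c$. So it is not a generalized Cartan matrix.

\emph{Case 3: $B'_{ii}=B_{jj}=0$.} Then $c=nb_i$ and $c'=-n'b_j$, so $(n+1)b_i=-(n'+1)b_j$. By the second paragraph, $n,n'\in\{1,2\}$. If $n=2$, Case 1 applies with $j$ in the role of $k$, and it gives $c+b_j=0$. Then $3=2(n'+1)$, which is absurd. So $n=1$, and by symmetry $n'=1$. Hence $b_i+b_j=0$, a contradiction.

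In a cyclic quiver with $r\geq2$, the vertices with loops are integrable. If $r\geq3$, mutation at $k$ exchanges the signs $s_{k-1}$ and $s_k$. If $r=2$ and $s_0=s_1$, there are no mutations. The matrix $B$ is a Cartan matrix of $\mathfrak{sl}(m|n)^{(1)}$ with $m+n=r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Part (a) follows from Propositions \ref{mult} and \ref{closed} and Theorem \ref{thm1}. The same propositions, together with (L2) and (G2), prove (b) except for the three-loop and conifold quivers. We now treat these two.

For the upper bound, Proposition \ref{simple} lets us assume that $h/z$ is irrational. Let $\widetilde Q$ be the cyclic quiver with $3r$ vertices obtained by repeating the signs three times. Its infinite quiver covers $\Gamma$. In a closed walk in $\Gamma$ the coefficient of $h$ vanishes, so the walk does not wind around the cycle. Hence the covering is an isomorphism on each component. By Proposition \ref{local}, a framed module of $Q$ has the same growth as a framed module of $\widetilde Q$. By (G3), $\log\gamma(n)=O(n^{2/3})$.

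For the lower bound, by (G2) it suffices to find infinitely many roots. For the conifold, repeated mutation shows that $\alpha_1+n(\alpha_1+\alpha_2)$ is a root for every $n\geq0$.

Consider a three-loop quiver with weights $t_1,t_2,t_3$, where $|t_3|$ is maximal. The group $(\Z t_1+\Z t_3)/\Z t_3$ is cyclic and nonzero. So it maps onto $\Z/r$ for some $r\geq2$, with $t_1\mapsto1$. Consider the cyclic quiver on $\Z/r$ with forward arrows $t_1$, backward arrows $t_2$, and loops $t_3$. The components of its infinite quiver are isomorphic to those of $\Gamma$. It has infinitely many roots with $d_0>0$, so its framed module for $w=\alpha_0$ has superpolynomial growth. By Proposition \ref{local}, the same is true for the three-loop quiver, which therefore has infinitely many roots. This proves (b).

For (c), in view of (G1), we must show that a connected quiver which is not wild appears in (a) or (b). By Proposition \ref{notwild}, we may assume that $Q$ is regular, with $B$ of finite or affine type.

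Suppose $N_{ij}\geq2$ for some $i\neq j$. Then $i$ and $j$ are integrable. Proposition \ref{indef}, applied to the subquiver on $\{i,j\}$, gives $n_{ij}n_{ji}\leq\kappa_i\kappa_j$. So all four numbers equal $2$, and this subdiagram is $A_1^{(1)}$. By (L2), $\delta=\alpha_i+\alpha_j$. Hence $B_{ik}+B_{jk}=0$ for every other vertex $k$. Both terms are non-positive multiples of $z_i=z_j$, so they vanish. Thus $I=\{i,j\}$ and $C_{ij}=(1-q^{z_i})(q^t+q^{t'})$ for some $t,t'$. Up to gauge equivalence, this is a cyclic quiver with $r=2$.

Suppose $N_{ij}\leq1$ for all $i\neq j$. The loops are determined by $B$ and the parity. The two weights on each edge have sum $B_{ij}$. If $B$ is the matrix of a cyclic quiver with $r\geq3$, it follows that $Q$ is gauge equivalent to a cyclic quiver. Otherwise, by (L2), mutations lead to a quiver $Q'$ whose underlying graph is a tree. By the previous paragraph, $Q'$ also has $N'_{ij}\leq1$. On a tree, a gauge transformation makes the two weights on every edge equal, so $Q'$ is gauge equivalent to $Q(B')$. Mutating back and using Proposition \ref{closed}, $Q$ is gauge equivalent to $Q(B)$.\qed

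\subsection{Examples}

\subsubsection{}
A quiver with one vertex is finite if it has no loops, one loop, or two loops of weights $z$ and $-z/2$. It is tame if it has three loops whose weights have sum zero. All other reduced quivers with one vertex are wild. The one-loop and three-loop cases are the two examples computed in \cite{P}.

\subsubsection{}
Consider the tripled quiver of a connected quiver. Give the added loops the weight $z$, and give each pair of opposite arrows generic weights of sum $-z$. By Theorem \ref{thm2}, it is finite for Dynkin quivers, tame for extended Dynkin quivers and the Jordan quiver, and wild otherwise. So in the preprojective case we recover the classical representation type.

\subsubsection{}
The matrix $B$ alone does not determine the type. Take a triangle without loops, with two opposite arrows on each side. Give the clockwise arrows the weights $t_1+h$, $t_2+h$, $t_3+h$, and the opposite arrows the weights $t_1-h$, $t_2-h$, $t_3-h$. Assume that the $t_s$ are nonzero and have sum zero. For every $h$, the matrix $B$ is the same Cartan matrix of $D(2,1;\alpha)$. For $h=0$ the quiver has seven roots, and for every $h\neq0$ it is wild.

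\end{document}
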